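\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\slim}{s-lim}
\newenvironment{pf}{\par{\it Proof.} -- }{$\quad\Box$\par\medskip}

\begin{document}

\title{Scattering by slowly decaying magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Schr\"odinger operator with a magnetic field $B(x)$, $x\in\R^d$, $d\ge2$, such that $|B(x)|\le b(|x|)$. We prove that the usual wave operators in the transversal gauge exist and are unitary if $\int_0^\infty r^2b(r)^2dr<\infty$. No smoothness is required. For monotone $b$ this condition is exact: if the integral diverges, then there is a smooth field bounded by $b$ for which the asymptotic velocity of every state has a singular distribution, so that no gauge and no phase correction yields wave operators. For existence alone it suffices that $\int|B|^2|x|^{3-d}dx<\infty$. In particular, the wave operators exist for every magnetic field of finite energy in $\R^3$. In this larger class they may be incomplete.
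\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
A quantum particle in a magnetic field $B={\rm curl}\,A$ is described by the operator $H=(i\nabla+A(x))^2$ in $L_2(\R^d)$. Its motion is compared with the free one, generated by $H_0=-\Delta$, through the wave operators
\begin{equation}\label{W}
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}.
\end{equation}
If $B$ decays slowly, then in general it has no short-range potential. Limits \eqref{W} may exist nevertheless, provided that $A$ is chosen in the transversal gauge
\begin{equation}\label{tr}
x\cdot A(x)=0 .
\end{equation}

The mechanism is visible for a radial field in the plane. Put $a(r)=r^{-1}\int_0^rsB(s)ds$. For angular momentum $m$ the radial operator is
\[
-\frac{d^2}{dr^2}+\frac{m^2-1/4}{r^2}-\frac{2m\,a(r)}{r}+a(r)^2 .
\]
The term linear in $a$ carries an extra factor $r^{-1}$, and it is the term $a^2$ that has to be integrable. By Hardy's inequality this is so if $rB(r)\in L_2(\R_+)$. The example leaves two questions. Does such a condition suffice when the field has no symmetry and no smoothness? And if it fails, can scattering theory be restored by another gauge, or by a phase correction of Dollard's type?

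\bigskip

{\bf 1.2.}
Let us recall what is known for fields satisfying
\begin{equation}\label{pow}
|B(x)|\le C(1+|x|)^{-\mu}.
\end{equation}
Our starting point is Theorem~5.2 of Yafaev \cite{Y}. For $d=3$ and $\mu>2$ it states that, in a short-range gauge, the wave operators exist and are unitary and the scattering matrix differs from the identity by a compact operator. It also gives estimates on the kernel of this operator. As explained in \cite[\S4.2]{Y}, this short-range structure of the scattering matrix is lost at $\mu=2$. Thus the part of the theorem which can extend to a larger range of $\mu$ is the one concerning the wave operators, and it is this part that we study.

For $\mu>3/2$ and fields with some additional regularity, the existence and completeness of \eqref{W} in gauge \eqref{tr} go back to Loss and Thaller \cite{LT}; see also Enss \cite{E} and Nicoleau and Robert \cite{NR}. Jung \cite{J} proved existence for $\mu>3/2$, $d=2,3$, without any differentiability of $B$. He expected completeness in the same generality but did not verify it \cite[\S4.4]{J}. We know of no result going beyond $\mu>3/2$ under a condition on the size of the field only. Long-range theory (see, e.g., \cite{DG}) allows slower decay at the price of estimates on derivatives.

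\bigskip

{\bf 1.3.}
Our goal is to find the exact condition. We show (Theorem~\ref{compl}) that the wave operators in the transversal gauge exist and are unitary if
\begin{equation}\label{C}
|B(x)|\le b(|x|),\qquad \int_0^\infty r^2b(r)^2dr<\infty .
\end{equation}
Conversely (Theorem~\ref{sing}), for every nonincreasing $b$ with a divergent integral there is a smooth field, $|B(x)|\le b(|x|)$, for which the limiting distribution of $x/(2t)$ is singular in every state. Then neither the usual wave operators nor those with a modified phase exist in any gauge. For example, in the scale $b(r)=(1+r)^{-3/2}\ln^{-\alpha}(2+r)$, $\alpha\ge0$, the exact condition is $\alpha>1/2$.

It is natural to ask whether the supremum over spheres in \eqref{C} can be replaced by the mean square, that is, whether it is enough to assume
\begin{equation}\label{FE}
\int_{\R^d}|B(x)|^2|x|^{3-d}dx<\infty .
\end{equation}
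For $d=3$ this says precisely that the field has finite energy. The answer is positive for existence (Theorem~\ref{exist}) and negative for completeness (Proposition~\ref{channel}). On the way we show that every transversal potential with $\int|A|^2|x|^{1-d}dx<\infty$ preserves the absolutely continuous spectrum of $H_0$. For electric potentials the corresponding assertion is Simon's $L_2$ conjecture (see \cite{D3}), to which a counterexample has recently been given by Becker and Yang \cite{BY}.

Several ideas below are borrowed. Denisov \cite{D1,D2} obtained, in dimension one and under conditions of $L_2$ type, wave operators for the wave equation and averaged ones for the Schr\"odinger equation. Lemma~\ref{mean} is a form of the weak invariance principle (cf.\ \cite{BW}). Splitting a potential into smooth and short-range parts is used in \cite{J}. The proof of completeness works in the position representation (cf.\ \cite{DG}). It combines a pseudoconformal estimate with Mourre's device of shrinking the energy interval and with an argument of Tsutsumi and Yajima \cite{TY}. The construction for Theorem~\ref{sing} imitates Riesz products \cite[Ch.~V]{Z} and uses a category argument in the spirit of \cite{S2}. The last example is a magnetic version of Yafaev's additional channels \cite{Y2}.

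Section~2 contains preliminaries. Existence is proved in Section~3 and completeness in Section~4. Both counterexamples are constructed in Section~5.

\section{Transversal gauge and velocity representation}

{\bf 2.1.}
Throughout, $d\ge2$, $r=|x|$, $\hat x=x/r$, $D=-i\nabla$, and $\hat f$ is the unitary Fourier transform of a function $f$. The scalar product $(\cdot,\cdot)$ in $L_2$ is linear in the first argument. Functions of $r$ are also regarded as functions on $\R^d$. We denote by $c$, $C$ various positive constants.

For a real potential $A\in L_{2,loc}$ put $\Pi=D-A$. The operator $H=\Pi^*\Pi$ is defined by the form $\|\Pi u\|^2$ on the space $\Q=\{u\in L_2:\Pi u\in L_2\}$, which we equip with the graph norm. We use the following standard facts \cite{S1,LS,L}. The set $C_0^\infty$ is dense in $\Q$, and $|\nabla|u||\le|\Pi u|$. Convergence of potentials in $L_{2,loc}$ implies strong resolvent convergence of the operators. Two potentials with the same field give operators related by $\tilde H=e^{i\phi}He^{-i\phi}$ with a real function $\phi$. Complex conjugation replaces $(A,t)$ by $(-A,-t)$, so we consider only $t\to+\infty$.

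Integrating $\partial_r|u|^2$ along rays, we get, for $u\in\Q$, $s>0$ and $\beta\in L_2(\R_+)$,
\begin{equation}\label{trace}
\int_{|x|=s}|u|^2dS\le2\|u\|\,\|\Pi u\|,\qquad
\|\beta u\|^2\le2\|\beta\|_{L_2(\R_+)}^2\|u\|\,\|\Pi u\| .
\end{equation}
If $u(t)=e^{-itH}f$, $f\in\Q$, and $\varphi$ is real, bounded and Lipschitz, then
\begin{equation}\label{cont}
\frac d{dt}(\varphi u,u)=2\re(\Pi u,u\nabla\varphi).
\end{equation}
Taking $\varphi=\min\{r^2,R^2\}$ and letting $R\to\infty$, we find that
\begin{equation}\label{ball}
\|xu(t)\|\le\|xf\|+2t\|\Pi f\| .
\end{equation}

\bigskip

{\bf 2.2.}
A magnetic field is a real $2$-form $B=(B_{jk})$, closed in the sense of distributions. We set $|B|^2=\sum_{j<k}B_{jk}^2$ and always assume that $|B|^2|x|^{3-d}$ is locally integrable. This holds if $B$ is locally bounded. Define
\begin{equation}\label{Atr}
G_k(x)=\sum_jx_jB_{jk}(x),\qquad
A^{(tr)}(x)=\int_0^1G(sx)ds=\frac1r\int_0^rG(s\hat x)ds .
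\end{equation}
For $d=3$ we have $G=B\times x$. Clearly $|G|\le r|B|$, the potential $A=A^{(tr)}$ satisfies \eqref{tr}, and
\begin{equation}\label{rad}
(x\cdot\nabla)A=G-A .
\end{equation}
Hardy's inequality on each ray gives, for $0<R\le\infty$,
\begin{equation}\label{hardy}
\int_{|x|<R}|A|^2r^{1-d}dx\le4\int_{|x|<R}|G|^2r^{1-d}dx .
\end{equation}
Since $dG=(x\cdot\nabla+2)B$, the field of the potential $\int_\delta^1G(sx)ds$ is $B(x)-\delta^2B(\delta x)$. The last term tends to zero in $L_{1,loc}$ as $\delta\to0$. Hence $\partial_jA_k-\partial_kA_j=B_{jk}$.

\bigskip

{\bf 2.3.}
Introduce the unitary operators
\[
(M_tv)(x)=(2it)^{-d/2}e^{i|x|^2/(4t)}v(x/(2t)),\qquad t>0 .
\]
It is well known that
\begin{equation}\label{free}
\|e^{-itH_0}f-M_t\hat f\|\to0,\qquad f\in L_2 .
\end{equation}
In an arbitrary gauge put $a_t(\xi)=2tA(2t\xi)$, $\phi_t(\xi)=2\xi\cdot A(2t\xi)$ and $J_t=2t\Pi-x$. Direct differentiation shows that $J_tM_t=M_t(D-a_t)$ and
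\begin{equation}\label{conf}
(H-i\partial_t)M_t=M_t(\mathsf H(t)-i\partial_t),\qquad
\mathsf H(t)=(2t)^{-2}(D-a_t)^2-\phi_t .
\end{equation}
For non-smooth $A$ this is understood in the sense of forms. In the transversal gauge $\phi_t=0$.

\section{Fields of finite energy}

{\bf 3.1.}
We begin with the wave equation, for which the angular part of the energy is controlled by the flux through light cones. Put $K=H^{1/2}$ and $K_0=H_0^{1/2}$.

\begin{proposition}\label{wave}
Let $A\in L_{2,loc}$ satisfy \eqref{tr} and $\int_{|x|>1}|A|^2r^{1-d}dx<\infty$. Then the limit $\Omega=\slim_{t\to+\infty}e^{itK}e^{-itK_0}$ exists. In particular, a part of $H$ is unitarily equivalent to $H_0$.
\end{proposition}

\begin{pf}
Define contractions $I_t:L_2(\R\times\Sd)\to L_2(\R^d)$ by
\[
(I_th)(x)=r^{(1-d)/2}h(r-t,\hat x),
\]
and let $P=-i\partial_s$ act on functions $h(s,\omega)$. Let $h$ be smooth and supported in $|s|\le N$, and let $t$ be large. Write $\Pi_\perp$ for the component of $\Pi$ orthogonal to $x$. Since $\hat x\cdot\Pi=-i\partial_r$, for $\psi\in\Q$ we have
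\begin{equation}\label{def}
(\Pi\psi,\Pi I_th)-(\psi,I_tP^2h)=(\Pi_\perp\psi,\Pi_\perp I_th)+\tfrac{(d-1)(d-3)}4(\psi,r^{-2}I_th).
\end{equation}
The function $\kappa(t)=\|\Pi_\perp I_th\|$ satisfies
\[
\kappa(t)^2\le Ct^{-2}+C\int_{|r-t|\le N}|A|^2r^{1-d}dx .
\]
Thus it tends to zero and is square integrable at infinity.

Take $\psi=(H+1)^{-1}f$, $\|f\|\le1$, in \eqref{def}. We see that $I_th-(H+1)^{-1}I_t(P^2+1)h\to0$. Therefore $(H+1)^{-1}I_t-I_t(P^2+1)^{-1}\to0$ strongly. This extends to polynomials in the resolvents, and by the Weierstrass theorem
\begin{equation}\label{int}
(K+1)^{-1}I_t-I_t(|P|+1)^{-1}\to0\quad\text{strongly}.
\end{equation}

Now let $u(t)=e^{-itK}\psi$ with $\psi$ in the domain of $H$, so that $\ddot u=-Hu$. Choose a function $\vartheta$ such that $0\le\vartheta'\in C_0^\infty(\R)$ and $\vartheta'=1$ on $[-N,N]$. Then
\[
\frac d{dt}\int\vartheta(r-t)\big(|\dot u|^2+|\Pi u|^2\big)dx
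=-\int\vartheta'(r-t)\big(|\dot u+\partial_ru|^2+|\Pi_\perp u|^2\big)dx,
\]
whence
\begin{equation}\label{flux}
\int_0^\infty dt\int_{|r-t|\le N}|\Pi_\perp u|^2dx\le C\|K\psi\|^2 .
\end{equation}
Put $\sigma(t)=(Ku(t),I_th)+(u(t),I_tPh)$. Since $\partial_tI_th=-iI_tPh$, the function $i\sigma'(t)$ equals the left-hand side of \eqref{def} with $u(t)$ in place of $\psi$. By \eqref{flux} and the Schwarz inequality,
\[
\int_T^\infty|\sigma'(t)|dt\le C\big(\|\kappa\|_{L_2(T,\infty)}+T^{-1}\big)\|(K+1)\psi\| .
\]
The constant does not depend on $\psi$. Hence the vectors
\[
e^{itK}\big(K(K+1)^{-1}I_th+(K+1)^{-1}I_tPh\big)
\]
converge in norm. By \eqref{int}, so do the vectors $e^{itK}I_th_1$, where $h_1=(|P|+P)(|P|+1)^{-1}h$. Such $h_1$ are dense in the spectral subspace $P>0$, and so $e^{itK}I_t$ converges strongly on this subspace.

It remains to use the classical asymptotics of free waves (see, e.g., \cite{Wi}). If $\hat f\in C_0^\infty(\R^d\setminus\{0\})$, then $\|e^{-itK_0}f-I_th\|\to0$ for
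\[
h(s,\omega)=(2\pi)^{-1/2}e^{-i\pi(d-1)/4}\int_0^\infty e^{iks}k^{(d-1)/2}\hat f(k\omega)dk ,
\]
and this function belongs to the subspace $P>0$. Thus $\Omega$ exists. Like any wave operator, it is isometric and intertwining.
\end{pf}

For the Schr\"odinger group this yields convergence in the mean.

\begin{lemma}\label{mean}
Under the assumptions of Proposition~$\ref{wave}$, for all $f\in L_2$,
\[
\lim_{T\to\infty}T^{-1}\int_T^{2T}\|e^{itH}e^{-itH_0}f-\Omega f\|^2dt=0 .
\]
\end{lemma}

\begin{pf}
Put $X=\Omega-I$. The integrand equals $\|Xe^{-itH_0}f\|^2$, and we know that $\|Xe^{-itK_0}f\|\to0$. We may assume that $k_1\le|\xi|\le k_2$ on the support of $\hat f$, with $k_1>0$. Choose nonnegative $\zeta,\chi\in C_0^\infty(0,\infty)$ equal to $1$ on $[1,2]$ and on $[2k_1,2k_2]$, respectively. Write
\[
\chi(p)p^{-1}\zeta(s/p)=\int Z(s,\tau)e^{i\tau p}d\tau,\qquad Z\in L_1(\R_+\times\R).
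\]
For $k,k'\in[k_1,k_2]$ the substitution $t=sT/(k+k')$ gives
\[
T^{-1}\int\zeta(t/T)e^{-it(k^2-k'^2)}dt=\iint Z(s,\tau)e^{-i(sT-\tau)k}e^{i(sT+\tau)k'}dsd\tau .
\]
Set $k=|\xi|$, $k'=|\xi'|$ and multiply by $\hat f(\xi)\overline{\hat f(\xi')}$. We obtain an equality between two integrals of rank one operators, both convergent in the trace norm. Multiplying it by $X^*X$ and taking the trace, we see that
\begin{multline*}
T^{-1}\int\zeta(t/T)\|Xe^{-itH_0}f\|^2dt\\
=\iint Z(s,\tau)\big(Xe^{-i(sT-\tau)K_0}f,Xe^{-i(sT+\tau)K_0}f\big)dsd\tau .
\end{multline*}
The right-hand side tends to zero by dominated convergence.
\end{pf}

{\bf 3.2.}
To remove the averaging, we show that little happens between the times $T$ and $2T$. Here the condition on the field itself is used.

\begin{lemma}\label{block}
Let \eqref{FE} hold, let $A=A^{(tr)}$ and $F\in C_0^\infty(\R^d\setminus\{0\})$. Then
\[
\lim_{T\to\infty}\ \sup_{T\le t\le2T}\|e^{itH}M_tF-e^{iTH}M_TF\|=0 .
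\]
\end{lemma}

\begin{pf}
For $t\in[T,2T]$ the functions $M_tF$ are $O(T^{-d/2})$ and are supported in a shell $\mathcal R=\{c_1T\le r\le c_2T\}$. We write $[g]^2=T^{-d}\int_{\mathcal R}|g|^2dx$ and $\ell=T^{1/2}$.

First we smooth the potential on the scale $\ell$. Let $\eta_\ell(y)=\ell^{-d}\eta(y/\ell)$, where $0\le\eta\in C_0^\infty$ and $\int\eta=1$. Put $A^\circ(x)=\int\eta_\ell(y)A(x+y)dy$ and
\begin{align*}
\theta(x)&=-\int\eta_\ell(y)\int_0^1y\cdot A(x+sy)\,dsdy,\\
A'_k(x)&=-\int\eta_\ell(y)\int_0^1\sum_jy_jB_{jk}(x+sy)\,dsdy .
\end{align*}
The relation $\partial_jA_k=B_{jk}+\partial_kA_j$ shows that $A=A^\circ+A'+\nabla\theta$. By Minkowski's inequality, \eqref{FE} and \eqref{hardy},
\begin{equation}\label{small1}
[\theta]=o(1),\qquad[A']=o(T^{-1}).
\end{equation}

Next we cut out the set where $A^\circ$ is large. Put $p(y)=\ell^{-d}(1+|y|^2/\ell^2)^{-d}$ and
\[
m=T|A|^2*p,\qquad n=T(r^2|B|^2)*p,\qquad\chi=(1+m)^{-1}.
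\]
Considering $|y|\le2c_2T$ and $|y|>2c_2T$ separately, we see that $T^{1-d}\int_{\mathcal R}p(x-y)dx\le C(T+|y|)^{1-d}$. Hence
\begin{equation}\label{small2}
[\sqrt{m+n}\,]^2\le C\int\big(|A(y)|^2+|y|^2|B(y)|^2\big)(T+|y|)^{1-d}dy=o(1).
\end{equation}
By \eqref{tr}, $x\cdot A^\circ(x)=-\int\eta_\ell(y)\,y\cdot A(x+y)dy$. So the Schwarz inequality gives
\begin{equation}\label{pt1}
\ell|A^\circ|+T|\nabla A^\circ|+|x\cdot A^\circ|\le C\sqrt m .
\end{equation}
We have $|\partial^\alpha p|\le C_\alpha\ell^{-|\alpha|}p$, and therefore $|\partial^\alpha m|\le C_\alpha\ell^{-|\alpha|}m$. Moreover, $|{\rm div}(yp)|\le Cp$ and
\[
x\cdot\nabla(g*p)=(x\cdot\nabla g)*p+g*{\rm div}(yp).
\]
With $g=|A|^2$ and \eqref{rad} this yields $|x\cdot\nabla m|\le C(m+\sqrt{mn})$. Consequently,
\begin{equation}\label{pt2}
1-\chi+\ell|\nabla\chi|+T|\Delta\chi|+T\chi|A^\circ|^2\le C\min\{1,\sqrt m\},\quad
|x\cdot\nabla\chi|\le C\sqrt{m+n}.
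\end{equation}

Put $\Pi^\circ=D-A^\circ$, $F_t(x)=F(x/(2t))$ and $u_1=\chi M_tF$. Then
\[
\big((\Pi^\circ)^2-i\partial_t\big)u_1=(2it)^{-d/2}e^{ir^2/(4t)}\Big((\Pi^\circ)^2(\chi F_t)+t^{-1}F_t\,x\cdot(D\chi-A^\circ\chi)\Big).
\]
By \eqref{pt1} and \eqref{pt2}, the expression in large parentheses is bounded by $CT^{-1}\sqrt{m+n}+CT^{-2}$, and $|\Pi^\circ u_1|\le CT^{-d/2}$. Thus, uniformly in $t\in[T,2T]$,
\begin{equation}\label{small3}
\|((\Pi^\circ)^2-i\partial_t)u_1\|+\|A'u_1\|+\|A'\cdot\Pi^\circ u_1\|=o(T^{-1}),
\end{equation}
and $\|e^{i\theta}u_1-M_tF\|=o(1)$.

Let $u(t)=e^{-i(t-T)H}M_TF$. Then $\|\Pi u(t)\|=\|\Pi M_TF\|\le C$. Using twice the identity $\Pi e^{i\theta}=e^{i\theta}(\Pi^\circ-A')$, we find that
\[
i\frac d{dt}(u,e^{i\theta}u_1)=-(\Pi u,e^{i\theta}A'u_1)+\Big(u,e^{i\theta}\big((\Pi^\circ)^2-A'\cdot\Pi^\circ-i\partial_t\big)u_1\Big).
\]
This is $o(T^{-1})$ by \eqref{small3}. Hence $(u(t),M_tF)=\|F\|^2+o(1)$. Since both vectors have norm $\|F\|$, their difference tends to zero.
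\end{pf}

Combining the two lemmas, we obtain our first main result.

\begin{theorem}\label{exist}
Let a magnetic field satisfy \eqref{FE}, and let $A=A^{(tr)}$. Then wave operators \eqref{W} exist. In particular, they exist for every divergence-free $B\in L_2(\R^3)$.
\end{theorem}

\begin{pf}
Let $\hat f\in C_0^\infty(\R^d\setminus\{0\})$. By \eqref{hardy} and Lemma~\ref{mean}, there are points $t(T)\in[T,2T]$ along which $e^{itH}e^{-itH_0}f\to\Omega f$. By \eqref{free} and Lemma~\ref{block}, we may replace $t(T)$ by $T$.
\end{pf}

\section{Asymptotic completeness}

{\bf 4.1.}
In this subsection we suppose that $|G(x)|\le\beta(|x|)$ and that one of the following conditions holds:
\begin{itemize}
\item[(a)] $A=A^{(tr)}$ and $\beta\in L_2(\R_+)$;
\item[(b)] $A$ is smooth and bounded together with all its derivatives, and $\beta$ is bounded and tends to zero at infinity.
\end{itemize}
Case (b) will also be needed in Section~5. In both cases $\Q$ is the usual first order Sobolev space. In case (a) this follows from \eqref{trace}, because $|A|\le r^{-1}\int_0^r\beta\in L_2(\R_+)$.

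\begin{lemma}\label{pc}
Let $f\in\Q$, $|x|f\in L_2$ and $u(t)=e^{-itH}f$. Then
\begin{equation}\label{J}
\|J_tu(t)\|\le\|xf\|+2\int_0^t\|\beta u(s)\|ds .
\end{equation}
\end{lemma}

\begin{pf}
By density we may assume that $f\in C_0^\infty$. In case (b) the function $v=M_t^*u$ belongs to the Schwartz class, and \eqref{conf} gives
\[
\frac d{dt}\|(D-a_t)v\|^2=2\re\big((\nabla\phi_t-\partial_ta_t)v,(D-a_t)v\big).
\]
Since $\nabla\phi_t-\partial_ta_t=-2G(2t\xi)$, this implies \eqref{J}.

In case (a) we cut $G$ off near zero and infinity, mollify it in $r$ and in $\hat x$, and project the result on the plane orthogonal to $x$. We obtain vector fields $G_n\in C_0^\infty(\R^d\setminus\{0\})$ such that $x\cdot G_n=0$, $G_n\to G$ in $L_2(r^{1-d}dx)$ and $|G_n|\le\beta_n$, where $\beta_n\in C_0^\infty$ and $\beta_n\to\beta$ in $L_2(\R_+)$. The potentials $A_n=\int_0^1G_n(sx)ds$ satisfy (b) with $G_n$, $\beta_n$ in place of $G$, $\beta$. By \eqref{hardy}, $A_n\to A$ in $L_{2,loc}$. Hence the corresponding solutions $u_n(s)$ converge to $u(s)$ in $L_2$, and their energies are bounded. Approximating $\beta$ by bounded functions and using \eqref{trace}, we see that $\|\beta_nu_n(s)\|\to\|\beta u(s)\|$ boundedly. The vectors on the left of \eqref{J} converge as distributions, so the inequality survives in the limit.
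\end{pf}

For a real $g\in C_0^\infty(0,\infty)$ we consider the bounded operator $\Gamma=g(H)\Pi^*$ from $L_2(\R^d;\mathbb C^d)$ to $\Q$.

\begin{lemma}\label{comm}
For Lipschitz $\varphi$, the commutators $[g(H),\varphi]$ and $[\Gamma,\varphi]$ are bounded from $L_2$ to $\Q$ by $C_g\|\nabla\varphi\|_\infty$. Moreover,
\begin{equation}\label{w}
\|\beta\Gamma\psi\|\le C_g\|w\psi\|,\qquad\text{where}\quad w(r)^2=\int_0^\infty\frac{\beta(s)^2ds}{1+(r-s)^2}.
\end{equation}
The constant $C_g$ depends on $g$ only.
\end{lemma}

\begin{pf}
By truncation it suffices to consider bounded $\varphi$. We have $[\Pi,\varphi]=-i\nabla\varphi$, so $[H,\varphi]:\Q\to\Q^*$ has norm at most $2\|\nabla\varphi\|_\infty$. For bounded $z$ the norm of $(H-z)^{-1}:\Q^*\to\Q$ is $O(|{\rm Im}\,z|^{-1})$. The Helffer--Sj\"ostrand formula now shows that $[g(H),\varphi]:\Q^*\to\Q$ is bounded by $C_g\|\nabla\varphi\|_\infty$. This gives the first assertion.

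Put $q_s(x)=|x|-s+i$. Then $\Gamma\psi=q_s\Gamma q_s^{-1}\psi+[\Gamma,|x|]q_s^{-1}\psi$, and $|q_s|=1$ on the sphere $|x|=s$. By \eqref{trace}, the integral of $|\Gamma\psi|^2$ over this sphere is at most $C_g^2\|q_s^{-1}\psi\|^2$. We multiply by $\beta(s)^2$ and integrate over $s$.
\end{pf}

\begin{lemma}\label{narrow}
The operator $H$ has no eigenvalues. For every $\lambda>0$ there are an open interval $\Lambda\ni\lambda$ and a function $g\in C_0^\infty(0,\infty)$ such that $g(\mu)=\mu^{-1}$ on $\Lambda$ and $\|\beta\Gamma\|<1/8$.
\end{lemma}

\begin{pf}
By \cite[Theorem~1.6]{AHK}, $H$ has no positive eigenvalues provided that the following three conditions hold: $\int_{|x|<R}r^{2-d}\ln^2(R/r)|G|^2dx<\infty$ for all $R$; $\|Gu\|\le C\|u\|_\Q$; and the constant in the last inequality tends to zero as $R\to\infty$ for $u$ supported in $|x|\ge R$. They are obvious in case (b) and follow from $\beta\in L_2(\R_+)$ and \eqref{trace} in case (a). If $Hu=0$, then $\nabla|u|=0$, so $u=0$.

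The operator $\beta:\Q\to L_2$ is compact, since it is a norm limit of multiplications by bounded functions of compact support. Let $E$ be the spectral measure of $H$. As $\lambda$ is not an eigenvalue, $\|\beta E(\Lambda')\|\to0$ when an interval $\Lambda'$ shrinks to $\lambda$. Take $g\in C_0^\infty(\Lambda')$ with $0\le g(\mu)\le\mu^{-1}$ and with equality near $\lambda$. Then $\Gamma=E(\Lambda')\Gamma$ and $\Gamma\Gamma^*=g(H)^2H\le2/\lambda$ for small $\Lambda'$, which proves the claim.
\end{pf}

With $\Lambda$ and $g$ as in this lemma, we consider the vectors
\begin{equation}\label{f}
f=\chi(H)f_0,\qquad\chi\in C_0^\infty(\Lambda),\quad f_0\in C_0^\infty(\R^d).
\end{equation}
As $\lambda$ varies they span a dense set, and $|x|f\in L_2$ by Lemma~\ref{comm}. Put $u(t)=e^{-itH}f$ and $y(t)=\|J_tu(t)\|$. Since $u=g(H)Hu$, we have
\begin{equation}\label{rep}
u=(2t)^{-1}\Gamma(J_tu+xu).
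\end{equation}
Together with \eqref{J} and \eqref{w}, this gives the basic inequality
\begin{equation}\label{basic}
y(t)\le C+\int_1^t\Big(\frac{y(s)}{8s}+C_g\frac{\|wxu(s)\|}s\Big)ds,\qquad t\ge1 .
\end{equation}

\bigskip

{\bf 4.2.}
In the rest of this section we assume (a).

\begin{proposition}\label{prop}
For vectors \eqref{f}, the function $Y(t)=y(t)/t$ belongs to $L_2(1,\infty)$, and $y(t)=o(t^{1/2})$.
\end{proposition}

\begin{pf}
The function $w$ is bounded, belongs to $L_2(\R_+)$ and tends to zero at infinity. Put $\eta=(16C_g)^{-1}$ and choose $R$ so that $w\le\eta$ on $(R,\infty)$. Let $w_1=w$ for $r>R$ and $w_1=0$ otherwise. Set
\[
z(t)=t^{-1}\|w_1xu\|,\qquad\Phi(r)=r\int_0^rw_1^2ds,\qquad p(t)=t^{-1}(\Phi u,u).
\]
By \eqref{ball}, $p(t)$ is bounded for $t\ge1$, and \eqref{cont} extends to $\varphi=\Phi$. We have $2t\Pi=J_t+x$, $r\Phi'-\Phi=r^2w_1^2$ and $0\le\Phi'\le\eta rw_1+C$. Therefore
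\[
p'=z^2+t^{-2}\re(J_tu,\hat x\,\Phi'u)\ge z^2-Y(\eta z+Ct^{-1})\ge\tfrac12z^2-\eta^2Y^2-Ct^{-2}.
\]
Let $\|\cdot\|_T$ be the norm in $L_2(1,T)$. Integration gives $\|z\|_T\le C+2\eta\|Y\|_T$, where $C$ does not depend on $T$.

The integrand in \eqref{basic} does not exceed $Y/8+C_gz+C/s$. By Hardy's inequality,
\[
\|Y\|_T\le C+\tfrac14\|Y\|_T+2C_g\|z\|_T\le C+\tfrac12\|Y\|_T .
\]
Thus $Y$ and $z$ belong to $L_2(1,\infty)$. So does the integrand in \eqref{basic}, whence $y(t)=o(t^{1/2})$.
\end{pf}

We can now prove the main theorem. Note that only the component $G$ of the field is restricted at infinity, and that $\beta$ need not be monotone or bounded.

\begin{theorem}\label{compl}
Suppose that $|G(x)|\le\beta(|x|)$ with $\beta\in L_2(\R_+)$, which holds in particular under condition \eqref{C}. Let $A=A^{(tr)}$. Then wave operators \eqref{W} exist and are unitary in $L_2(\R^d)$. Consequently, the spectrum of $H$ is purely absolutely continuous, the scattering operator $W_+^*W_-$ is unitary, and the scattering matrix is unitary for almost all energies.
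\end{theorem}

\begin{pf}
Let $f$ be as in \eqref{f}. We show that $v(t)=M_t^*u(t)$ converges in $L_2$. Take $\varphi\in C_0^\infty(\R^d\setminus\{0\})$, $0\le\varphi\le1$. By \eqref{Atr}, on the support of $\varphi$
\[
|a_t(\xi)|\le\alpha(t):=C\int_0^{Ct}\beta(s)ds .
\]
The function $\alpha$ is nondecreasing, and $\alpha(t)/t\in L_2(\R_+)$ by Hardy's inequality. We use $\psi=\varphi v(T)$ as a test function. For $t\ge T$,
\[
\|(D-a_t)\psi\|\le y(T)+C+2\alpha(t),\qquad
i\frac d{dt}(v,\psi)=\frac{\big((D-a_t)v,(D-a_t)\psi\big)}{4t^2} .
\]
Hence, by Proposition~\ref{prop},
\[
\sup_{t\ge T}|(v(t)-v(T),\psi)|\le\|Y\|_{L_2(T,\infty)}\Big(\frac{y(T)+C}{T^{1/2}}+2\|\alpha/t\|_{L_2(\R_+)}\Big)=o(1).
\]
Since $\|v(t)\|=\|f\|$, it follows that, uniformly in $t\ge T$,
\begin{equation}\label{cauchy}
\|v(t)-v(T)\|^2=2\re(v(T)-v(t),v(T))\le o(1)+4\|f\|\,\|(1-\varphi)v(T)\| .
\end{equation}

Let us estimate the last term. By \eqref{ball}, the norm of $v(t)$ over the set $|\xi|>\delta^{-1}$ is at most $C\delta$. For the set $|\xi|<\delta$, put $\kappa_t(x)=\kappa(r/(\delta t))$, where $\kappa$ is a smooth cut-off equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. By \eqref{rep}, \eqref{ball} and Lemma~\ref{comm},
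\[
\|\kappa_tu\|\le(2t)^{-1}\big(\|\Gamma\|\,y(t)+\|\Gamma\|\,\|\kappa_txu\|+\|[\Gamma,\kappa_t]\|\,\|xu\|\big)\le C\delta+o(1).
\]
Choosing $\varphi=1$ for $\delta\le|\xi|\le\delta^{-1}$, with $\delta$ arbitrarily small, we deduce from \eqref{cauchy} that $v(t)$ converges.

In view of \eqref{free}, the isometry $\tilde W=\slim_{t\to+\infty}e^{itH_0}e^{-itH}$ exists on the whole space. Lemma~\ref{mean} applies by \eqref{hardy} and shows that $\tilde W\Omega=I$. So $\tilde W$ is unitary. Then the adjoint operators converge strongly as well, and $W_+=\tilde W^*$.
\end{pf}

By \cite[Proposition~3.4]{Y}, Theorems~\ref{exist} and \ref{compl} carry over to all potentials $A^{(tr)}+\nabla\phi$ with differentiable $\phi(x)=\phi_0(\hat x)+o(1)$. These include the short-range potential constructed in \cite[\S5.1]{Y} for $\mu>2$.

\section{The decay conditions cannot be relaxed}

{\bf 5.1.}
Let $b:[0,\infty)\to[0,\infty)$ be nonincreasing and $\int_0^\infty r^2b^2dr=\infty$. Put $b_k=\min\{1,8^kb(2\cdot4^k)\}$, $k\ge1$. Then $\sum b_k^2=\infty$. Let $\mathcal E=\prod_k[-b_k,b_k]$. With the product topology this is a compact metrizable space. Fix $\zeta\in C_0^\infty(1,2)$, $0\le\zeta\le1$, $\zeta\ne0$. For $\ep\in\mathcal E$ set
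\begin{equation}\label{Aep}
A_\ep(x)=V_\ep(x)\hat x,\qquad V_\ep(x)=\sum_k\ep_k4^{-k}\zeta(4^{-k}r)\cos(2^k\hat x_1),
\end{equation}
and let $H_\ep$ be the corresponding operator. The field $B_\ep=dV_\ep\wedge dr$ is smooth and is supported in the shells $4^k\le r\le2\cdot4^k$, where $|B_\ep|\le8^{-k}|\ep_k|$. Thus $|B_\ep(x)|\le b(|x|)$, and condition (b) holds with $\beta=C(1+r)^{-1/2}$. Moreover, $|A_\ep|\le Cr^{-1}$, $|{\rm div}\,A_\ep|\le Cr^{-2}$, and the map $\ep\mapsto A_\ep\in L_\infty$ is continuous.

We first construct the asymptotic velocity, that is, the limit of $x/(2t)$.

\begin{lemma}\label{vel}
For every $\ep\in\mathcal E$ there is a projection-valued measure $\mathsf P_\ep$ on $\R^d$, $\mathsf P_\ep(\R^d)=I$, such that
\begin{equation}\label{P}
\slim_{t\to+\infty}e^{itH_\ep}\varphi(x/(2t))e^{-itH_\ep}=\int\varphi\,d\mathsf P_\ep,\qquad\varphi\in C_0^\infty(\R^d).
\end{equation}
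This operator depends strongly continuously on $\ep$.
\end{lemma}

\begin{pf}
Fix $\ep^0$ and $\lambda>0$, and choose $\Lambda$ and $g$ by Lemma~\ref{narrow} for $H_{\ep^0}$. The operator $\Gamma$ depends on $\ep$ continuously in norm, so $\|\beta\Gamma\|<1/8$ in a neighbourhood of $\ep^0$. In this neighbourhood \eqref{basic} holds uniformly for the vectors $f_\ep=\chi(H_\ep)f_0$. Now $w\le C(1+r)^{-1/2}$, and so $\|wxu(s)\|\le Cs^{1/2}$ by \eqref{ball}. Gronwall's lemma gives $y(t)\le Ct^{1/2}$.

The derivative of the operator on the left of \eqref{P} is
\[
(2t)^{-2}e^{itH_\ep}\big(2(\nabla\varphi)(x/(2t))\cdot J_t-i(\Delta\varphi)(x/(2t))\big)e^{-itH_\ep}.
\]
On $f_\ep$ it is $O(t^{-3/2})$. Hence the limit exists on $f_\ep$, uniformly in $\ep$ near $\ep^0$, and it is continuous in $\ep$. The vectors $f_\ep$ are continuous in $\ep$, and the vectors $f_{\ep^0}$ span a dense set. This proves the existence of the strong limit and its continuity. The limit is a $*$-homomorphism in $\varphi$, and it is nondegenerate by \eqref{ball}. So it is given by a projection-valued measure.
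\end{pf}

Put $\mu_{\ep,f}=(\mathsf P_\ep(\cdot)f,f)$, and let $\rho_{\ep,f}$ be the density of the absolutely continuous part of this measure.

\begin{lemma}\label{baire}
There is a residual set $\mathcal E_*\subset\mathcal E$ with the following property. If $\ep^*\in\mathcal E_*$ and $\mu_{\ep^*,f}$ is absolutely continuous, then $\sqrt{\rho_{\ep,f}}\to\sqrt{\rho_{\ep^*,f}}$ in $L_2$ as $\ep\to\ep^*$.
\end{lemma}

\begin{pf}
Suppose that $\ep^j\to\ep$ and $\sqrt{\rho_{\ep^j,f}}\to q$ weakly in $L_2$. For $0\le\varphi\in C_0^\infty$, Lemma~\ref{vel} gives
\[
\int\varphi q^2d\xi\le\liminf_j\int\varphi\rho_{\ep^j,f}\,d\xi\le\int\varphi\,d\mu_{\ep,f}.
\]
Hence $q^2\le\rho_{\ep,f}$. It follows that for $0\le h\in L_2$ the function $\ep\mapsto(h,\sqrt{\rho_{\ep,f}})$ is upper semicontinuous. Its points of continuity therefore form a residual set. Let $\mathcal E_*$ be the intersection of these sets over countable dense families of $h$ and $f$.

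The triangle inequality for $\|\mathsf P_\ep(\cdot)f\|$ and differentiation of measures show that $\|\sqrt{\rho_{\ep,f}}-\sqrt{\rho_{\ep,f'}}\|\le\|f-f'\|$. So continuity at $\ep^*\in\mathcal E_*$ holds for all $h$ and $f$. Take $h=\sqrt{\rho_{\ep^*,f}}$. Then $\|h\|=\|f\|$ and $\|\sqrt{\rho_{\ep,f}}-h\|^2\le2\|f\|^2-2(h,\sqrt{\rho_{\ep,f}})\to0$.
\end{pf}

{\bf 5.2.}
Next we show that arbitrarily distant shells can change the density by a fixed amount. For $\xi\ne0$ put
\[
\sigma(\xi)=\frac{1-\hat\xi_1^2}{2|\xi|}=\frac{|\xi|}2|\nabla\hat\xi_1|^2,\qquad
\gamma(\xi)=\int\zeta(s)\sin(\sigma(\xi)/s)ds .
\]
As a function of $\sigma$, $\gamma$ is entire and not constant. So $\gamma(\xi)\ne0$ almost everywhere. Let $U$ be an open ball whose closure lies in the set $\{\xi\ne0:\gamma(\xi)\ne0\}$.

Call a sequence $\ep$ finite if it has only finitely many nonzero terms. Then $A_\ep\in C_0^\infty$. By short-range theory, $M_t^*e^{-itH_\ep}f$ has a limit $F_\ep$ in $L_2$, and $\sqrt{\rho_{\ep,f}}=|F_\ep|$.

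\begin{lemma}\label{rytov}
There are constants $c,C>0$, depending only on $U$ and $\zeta$, with the following property. Let $f\in L_2$, $\psi\in C_0^\infty(U)$, $0<\delta<1$, and let $\ep\in\mathcal E$ be finite. For each $n$, let $\nu^{n}\in\mathcal E$ be a finite sequence such that $\nu_k^n=0$ for $k<n$ and $\sum_k(\nu^n_k)^2=\delta^2$. Then
\[
\liminf_{n\to\infty}\big\|\,|F_{\ep+\nu^n}|-|\psi|\,\big\|\ge(c\delta-C\delta^2)\|\psi\|-\|F_\ep-\psi\| .
\]
\end{lemma}

\begin{pf}
We write $\nu=\nu^n$. We look for an approximate solution of the equation $i\partial_tv=\mathsf H(t)v$, corresponding to $A_{\ep+\nu}$, in the form $\tilde v=e^\Psi\psi$ with $\Psi$ linear in $\nu$. (This is Rytov's approximation in optics.) Put
\[
\Theta(\tau,\xi)=i\int_0^{2\tau|\xi|}\zeta(s)\exp\Big(\frac{i\sigma(\xi)}{2\tau|\xi|}-\frac{i\sigma(\xi)}s\Big)ds,\quad
\Psi(t,\xi)=\sum_k\nu_k\Theta(4^{-k}t,\xi)\cos(2^k\hat\xi_1).
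\]
Then
\begin{equation}\label{ode}
i\partial_\tau\Theta=(2\tau)^{-2}|\nabla\hat\xi_1|^2\Theta-2|\xi|\zeta(2\tau|\xi|),\qquad\re\Theta(\infty,\xi)=\gamma(\xi).
\end{equation}
On $U$ the functions $\Theta(\tau,\cdot)$ are bounded in $C^2$ and vanish for small $\tau$. Thus only the terms with $4^k\le C_1t$ contribute to $\Psi$. Put $e(t)=\sum_{4^k\le C_1t}2^k|\nu_k|$. Then $e(t)\le Ct^{1/2}$ and
\begin{equation}\label{e}
\int_0^\infty e(t)^2t^{-2}dt=C_1\sum_{j,k}2^{-|j-k|}|\nu_j\nu_k|\le C\delta^2 .
\end{equation}
For $\xi\in U$ and $t\ge2$ we have $|\nabla\Psi|\le Ce(t)$. Also $|\Psi|\le C(\ln t)^{1/2}$ by the Schwarz inequality, so that $|e^\Psi|\le Ct^{1/4}$. Finally, \eqref{ode} implies that
\[
i\partial_t\Psi=-(2t)^{-2}\Delta\Psi-2|\xi|V_\nu(2t\xi)+O(t^{-2}e(t)).
\]

Choose $t_0\ge2$ so large that $V_\ep(2t\xi)=0$ for $\xi\in U$, $t\ge t_0$. For such $\xi$ and $t$,
\[
\mathsf H(t)=-(2t)^{-2}\Delta-2|\xi|V_\nu(2t\xi)+O(t^{-2})\cdot D+O(t^{-2}).
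\]
In $(\mathsf H(t)-i\partial_t)\tilde v$ the leading terms linear in $\Psi$ cancel. Apart from $-(2t)^{-2}(\nabla\Psi\cdot\nabla\Psi)\tilde v$, all remaining terms are $O(t^{-3/2}|e^\Psi|)$. Hence, uniformly in $n$,
\[
\|(\mathsf H(t)-i\partial_t)\tilde v\|\le Ct^{-2}e(t)^2\|\tilde v\|+C_\psi t^{-5/4}.
\]
For large $n$ we have $\tilde v(t_0)=\psi$. By Duhamel's formula, Gronwall's lemma and \eqref{e}, $\|\tilde v(t)\|\le C\|\psi\|+C_\psi t_0^{-1/4}$. A second application of Duhamel's formula gives
\[
\|F_{\ep+\nu}-e^{\Psi(\infty)}\psi\|\le\|M_{t_0}^*e^{-it_0H_{\ep+\nu}}f-\psi\|+C\delta^2\|\psi\|+C_\psi t_0^{-1/4}.
\]
Letting first $n\to\infty$ and then $t_0\to\infty$, we obtain
\begin{equation}\label{appr}
\limsup_{n\to\infty}\|F_{\ep+\nu}-e^{\Psi(\infty)}\psi\|\le\|F_\ep-\psi\|+C\delta^2\|\psi\| .
\end{equation}

By \eqref{ode}, $|e^{\Psi(\infty,\xi)}|=\exp(\gamma(\xi)X_n(\hat\xi_1))$, where $X_n(s)=\sum_k\nu_k\cos2^ks$. Since $|\gamma|\ge c$ on $U$,
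\[
\big\|\,|e^{\Psi(\infty)}\psi|-|\psi|\,\big\|^2\ge c\int\min\{X_n(\hat\xi_1)^2,1\}\,|\psi|^2d\xi .
\]
The function $\min\{X_n^2,1\}$ is bounded and has period $2^{1-n}\pi$, and the image of the measure $|\psi|^2d\xi$ under the map $\xi\mapsto\hat\xi_1$ is absolutely continuous. Hence, with an error $o(1)$, we may replace this function by its mean value. The mean of $X_n^2$ is $\delta^2/2$. The mean of $X_n^4$ is at most $C\delta^4$, because the series is lacunary \cite[Ch.~V]{Z}. As $\min\{X^2,1\}\ge X^2-X^4$, we find that
\[
\liminf_{n\to\infty}\big\|\,|e^{\Psi(\infty)}\psi|-|\psi|\,\big\|\ge(c\delta-C\delta^2)\|\psi\| .
\]
It remains to combine this with \eqref{appr}.
\end{pf}

Lemmas~\ref{baire} and \ref{rytov} together exclude an absolutely continuous part.

\begin{theorem}\label{sing}
Let $b:[0,\infty)\to[0,\infty)$ be nonincreasing and $\int_0^\infty r^2b(r)^2dr=\infty$. Then there is a $C^\infty$ magnetic field with $|B(x)|\le b(|x|)$ such that the following holds in every gauge. For every $f\in L_2$ and for both signs of $t$, the image of the measure $|e^{-itH}f|^2dx$ under the map $x\mapsto x/(2t)$ converges weakly, as $|t|\to\infty$, to a measure of mass $\|f\|^2$ which is singular with respect to the Lebesgue measure.

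In particular, limits \eqref{W} do not exist on any nonzero vector. The same is true of $\lim_{t\to+\infty}e^{itH}e^{i\Xi(x,t)}M_t\hat f$, whatever the real function $\Xi$.
\end{theorem}

\begin{pf}
Let $\ep^*\in\mathcal E_*$. Suppose that some measure $\mu_{\ep^*,f_0}$ has a nonzero absolutely continuous part, and let $\mathcal N$ be a Lebesgue null set carrying its singular part. Choose a ball $U$ as above with $\mu_{\ep^*,f_0}(U\setminus\mathcal N)>0$, and let $f$ be the vector $\mathsf P_{\ep^*}(U\setminus\mathcal N)f_0$ normalized by $\|f\|=1$. Then $\mu_{\ep^*,f}=h^2d\xi$, where $h\ge0$ vanishes outside $U$.

Let $0<\delta<1/2$. By Lemma~\ref{baire}, there is $k_0$ such that $\|\sqrt{\rho_{\ep',f}}-h\|\le\delta^2$ whenever $\ep'_k=\ep_k^*$ for all $k\le k_0$. Let $\ep$ be the sequence $\ep^*$ truncated at $k_0$. The norm of $F_\ep$ outside $U$ is at most $\delta^2$. So there is $\psi\in C_0^\infty(U)$ with $\|F_\ep-\psi\|\le2\delta^2$, and then $1/2\le\|\psi\|\le2$. Since $\sum b_k^2=\infty$, sequences $\nu^n$ as in Lemma~\ref{rytov} exist. For $n>k_0$,
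\[
\big\|\,|F_{\ep+\nu^n}|-|\psi|\,\big\|\le\big\|\,|F_{\ep+\nu^n}|-h\big\|+\big\|h-|F_\ep|\,\big\|+\|F_\ep-\psi\|\le4\delta^2 .
\]
Lemma~\ref{rytov} now gives $c\delta\le C\delta^2$ with constants independent of $\delta$. This is false for small $\delta$. Thus all measures $\mu_{\ep^*,f}$ are singular.

To cover both signs of $t$, choose $\ep^*\in\mathcal E_*\cap(-\mathcal E_*)$. A change of gauge only multiplies solutions by a function of modulus one, so the first assertion holds in every gauge. If one of the limits in the second assertion existed for $f\ne0$, then the limit vector would have the asymptotic distribution $|\hat f|^2d\xi$, which is not singular.
\end{pf}

Comparing Theorems~\ref{compl} and \ref{sing}, we obtain the announced criterion.

\begin{corollary}
For a nonincreasing $b:[0,\infty)\to[0,\infty)$ the following assertions are equivalent:
\begin{itemize}
\item[(i)] $\int_0^\infty r^2b(r)^2dr<\infty$;
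\item[(ii)] for every field with $|B(x)|\le b(|x|)$, the wave operators in the transversal gauge exist and are unitary;
\item[(iii)] for every smooth field with $|B(x)|\le b(|x|)$, one of limits \eqref{W} exists in some gauge on some nonzero vector.
\end{itemize}
\end{corollary}

Taking $b=(1+r)^{-3/2}$, we also see that $L_2(\R^3)$ in Theorem~\ref{exist} cannot be replaced by $L_p(\R^3)$ for any $p>2$.

\bigskip

{\bf 5.3.}
We conclude with a concrete example showing that \eqref{FE} does not imply completeness. Write $x=(x_1,x')$. Let $\zeta_1$, $\zeta_2$ be smooth cut-off functions with values in $[0,1]$ such that $\zeta_1=0$ on $(-\infty,1]$, $\zeta_1=1$ on $[2,\infty)$, $\zeta_2=1$ on $[0,1]$ and $\zeta_2=0$ on $[2,\infty)$. Set
\begin{equation}\label{ex}
A=(V,0,\dots,0),\qquad V(x)=-x_1^{-2}|x'|^2\,\zeta_1(x_1)\,\zeta_2(x_1^{-3/5}|x'|).
\end{equation}
The field is smooth. It is supported in the set $x_1\ge1$, $|x'|\le2x_1^{3/5}$, where $|B|\le Cx_1^{-7/5}$. So integral \eqref{FE} is bounded by $C\int_1^\infty x_1^{-2(d+1)/5}dx_1<\infty$.

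\begin{proposition}\label{channel}
For the field of potential \eqref{ex}, the wave operator $W_+$ in the transversal gauge exists, but its range is a proper subspace of the absolutely continuous subspace.
\end{proposition}

\begin{pf}
Existence follows from Theorem~\ref{exist}. We construct additional scattering states in gauge \eqref{ex}. For $1<\xi_1<2$ put $z=-1/2+i(2/\xi_1-1/4)^{1/2}$, so that $z^2+z+2/\xi_1=0$. For $g\in C_0^\infty(1,2)$ the function
\[
v_g(t,\xi)=g(\xi_1)\,t^{-(d-1)z/2}\exp(itz|\xi'|^2)
\]
solves the equation $i\partial_tv=-(2t)^{-2}\Delta_{\xi'}v+2\xi_1^{-1}|\xi'|^2v$. It is a Gaussian of width $t^{-1/2}$ in $\xi'$, and its norm does not depend on $t$:
\begin{equation}\label{norm}
\|v_g(t)\|^2=\int|g|^2\big(\pi/(2\,{\rm Im}\,z)\big)^{(d-1)/2}d\xi_1 .
\end{equation}
By \eqref{conf},
\[
\mathsf H(t)=\big((2t)^{-1}D_1-V(2t\xi)\big)^2-(2t)^{-2}\Delta_{\xi'}-2\xi_1V(2t\xi).
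\]
For large $t$ we have $V(2t\xi)=-\xi_1^{-2}|\xi'|^2$ if $1<\xi_1<2$ and $|\xi'|\le ct^{-2/5}$. Outside this set $v_g$ is exponentially small. The first term of $\mathsf H(t)$ applied to $v_g$ has norm $O(t^{-2}\ln^2t)$. Hence $\|(\mathsf H(t)-i\partial_t)v_g\|=O(t^{-2}\ln^2t)$, and the limit $f_g=\lim_{t\to+\infty}e^{itH}M_tv_g(t)$ exists. Its norm is given by \eqref{norm}.

Differentiation shows that $i\partial_t(M_tv_g)=M_tv_{\xi_1^2g}+o(1)$ in $L_2$. Therefore $Hf_g=f_{\xi_1^2g}$, and by \eqref{norm} the spectral measure of $f_g$ is absolutely continuous.

Finally, let $A^{(tr)}=A+\nabla\phi$. The vector $e^{i\phi}f_g$ belongs to the absolutely continuous subspace in the transversal gauge. Since $|v_g(t)|\to0$ weakly, \eqref{free} gives
\[
|(e^{i\phi}f_g,W_+f)|\le\lim_{t\to\infty}\big(|v_g(t)|,|\hat f|\big)=0
\]
for all $f\in L_2$.
\end{pf}

\end{document}
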